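# Tail events of non-commuting quantum measurements are sharp observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballesteros, Fraas, Fröhlich and Schubnel showed that tail events of a measurement record are represented by projections, assuming "ideal decoherence" and "asymptotic abelianness". The first assumption forces all the measurements to commute. We prove the same conclusion without either assumption, for repeated interactions on any von Neumann algebra with a faithful normal invariant state and probes of finite entropy. We determine exactly which observables arise, and show that the entropy condition is optimal. The main tool is a quantum version of the Rokhlin–Sinai theorem. For time-dependent projective measurements we give a necessary and sufficient condition.

## 1. Previous results

Let $X$ be a countable set. For each $n\ge1$ let $(\Pi_x(n))_{x\in X}$ be projections with sum $1$ in a von Neumann algebra $M$. Measuring them in turn gives a record $\xi\in X^{\mathbb N}$, described by the positive operator valued measure (POVM)

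$$\Phi(\{(\xi_1,\dots,\xi_n)=w\})=\Pi_w\Pi_w^*,\qquad \Pi_w=\Pi_{w_1}(1)\cdots\Pi_{w_n}(n).$$

A *tail function* is a bounded Borel function of $\xi$ that is unchanged when finitely many outcomes are changed.

The main theorem of [1] (Theorem 1.4 there) says that $\Phi$ maps tail functions $*$-homomorphically into the algebra $\mathcal E_\infty$ of asymptotic observables. That algebra contains $\bigcap_n\{\Pi_x(k):k>n\}''$. Theorem 1.5 of [1] deduces that conditioning on a tail event amounts to collapsing the initial state. The hypotheses are that $X$ is finite, that $\mathcal E_\infty$ is central, and ideal decoherence. As we check in Section 6, ideal decoherence implies that all the $\Pi_x(n)$ commute.

The strongest other results I know are the following.

* For non-demolition measurements, the Kraus operators are functions of one given observable. Under an identifiability condition, the record determines that observable. See [4, 2] for discrete spectrum and [3] for general spectrum.
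* Benoist, Greggio and Pellegrini [5] treat an arbitrary repeated instrument in finite dimension, with finitely many outcomes. They match the ergodic components of the record with orthogonal "sectors" of the recurrent subspace, and prove exponential selection rates. This concerns shift-invariant events.

Neither covers non-commuting measurements on infinite-dimensional systems, where even the finite-dimensional criterion for purification fails [9]. We treat that case, for all tail events. We do not prove rates of convergence.

## 2. New results

### Setting

Let $M$ be a von Neumann algebra. Let the probe algebra $B$ be either $B(K)$ with $K$ separable, or $\ell^\infty(X)$ with $X$ countable. As in [8], an *interaction* is a normal unital completely positive (ucp) map

$$J:B\,\bar\otimes\,M\to M .$$

For $B=\ell^\infty(X)$ this is an instrument $J_x(a)=J(\delta_x\otimes a)$. Put $T(a)=J(1\otimes a)$.

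For finite $\Lambda\subset\mathbb Z$ let $B_\Lambda=\bar\bigotimes_{k\in\Lambda}B$. Elements of these algebras are called *local*, and $\theta$ is the right shift. Define $J^{(n)}:B_{[1,n]}\bar\otimes M\to M$ by $J^{(1)}=J$ and $J^{(n+1)}=J^{(n)}\circ(\mathrm{id}\otimes J)$. Set $\Phi(y)=J^{(n)}(y\otimes1)$ for $y\in B_{[1,n]}$. Then

$$\Phi(y\,\theta^n w)=J^{(n)}(y\otimes\Phi(w))\quad(y\in B_{[1,n]}),\qquad\Phi\theta=T\Phi. \tag{1}$$

Our hypothesis is:

**(H)** There is a faithful normal state $\rho$ on $M$ with $\rho T=\rho$, and the one-probe state $b\mapsto\rho(J(b\otimes1))$ has finite entropy.

The entropy condition is automatic when $B$ is finite-dimensional.

Let $R$ be the von Neumann algebra generated by the probes $1,2,\dots$ in the GNS representation of $\omega=\rho\Phi$. Let $R_{>n}$ be generated by the probes after the $n$-th, and let

$$Z=\bigcap_nR_{>n}.$$

For an instrument, $R$ is the $L^\infty$ space of the record and $Z$ consists of the tail functions. We check in Section 4 that $\Phi$ extends to a normal ucp map $R\to M$.

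For an abelian von Neumann algebra with a faithful normal state and a state-preserving automorphism, the *Pinsker algebra* is the largest invariant subalgebra of Kolmogorov–Sinai entropy zero. Its projections are those $p$ for which the partition $\{p,1-p\}$ has entropy rate zero.

Let $\mathcal N$ be the largest von Neumann subalgebra of $M$ on which $T$ is a $*$-automorphism (the reversible algebra, cf. [6]). Let $\mathcal D$ be the Pinsker algebra of the centre of $\mathcal N$, with respect to $T$ and $\rho$.

### The main theorem

**Theorem 1.** *Assume (H) and put $\mathcal O=\Phi(Z)$.*

**(a) Sharpness.** *The map $\Phi:Z\to\mathcal O$ is a $*$-isomorphism of von Neumann algebras, and*
$$\Phi(zy)=\Phi(z)\Phi(y)=\Phi(y)\Phi(z)\qquad(z\in Z,\ y\in R).$$

**(b) Non-demolition.** *We have $T\mathcal O=\mathcal O\subset\mathcal D$. For $e\in\mathcal O$, $a\in M$ and $b\in B$,*
$$J(b\otimes ea)=T(e)\,J(b\otimes a),\qquad\rho(ea)=\rho(ae).$$

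**(c) The range.** *We have $\mathcal O=\mathcal D\cap\Phi(R)$. For each $y\in R$ there is a unique $\hat y\in\mathcal D$ with $\rho(d\hat y)=\rho(d\,\Phi(y))$ for all $d\in\mathcal D$, and $\mathcal O$ is the $\sigma$-weak closure of $\{\hat y:y\text{ local}\}$.*

Thus the non-demolition property is a conclusion rather than an assumption. Part (c) computes the range from finite-time statistics, whereas [1] gives only an inclusion.

**Corollary 2.**

1. *Let $\alpha$ be a normal unital $*$-endomorphism of $M$ and let $\Pi_x(n)=\alpha^{n-1}(\Pi_x)$. Suppose a faithful normal state $\rho$ is invariant under $a\mapsto\sum_x\Pi_x\alpha(a)\Pi_x$, and $(\rho(\Pi_x))_x$ has finite entropy. Then the conclusions of [1, Theorems 1.4 and 1.5] hold. In particular they hold for every finite partition $(\Pi_x)$ if $\alpha$ preserves a faithful normal tracial state.*
2. *Assume (H). Cut the probes into consecutive finite blocks. Read each block with its own POVM, fixed in advance, on any standard Borel space. Then the effect of every tail event of the resulting record is a projection in $\mathcal O$.*
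3. *Let a Lindblad semigroup on $M$ have a Hamiltonian and finitely many jump operators in $M$, and a faithful normal invariant state. Take as probe the output field during a unit time interval. Then (H) holds. So Theorem 1 and part 2 apply to photon counting and homodyne detection in continuous time.*
4. *If $M=B(\mathcal H)$ and (H) holds, then $Z$ is atomic and the shift permutes its atoms in finite cycles.*

The entropy condition in part 1 is the exact condition on the law of one outcome.

**Theorem 3.** *Let $(p_x)$ be any probability distribution of infinite entropy on a countable set. In the hyperfinite $\mathrm{II}_1$ factor $(M,\tau)$ there are an automorphism $\alpha$ and projections $\Pi_x$ with sum $1$ and $\tau(\Pi_x)=p_x$, such that for $\Pi_x(n)=\alpha^{n-1}(\Pi_x)$ the effect of some tail event is not a projection.*

Without stationarity there is an exact criterion. In the setting of Section 1, let $\Phi_n$ be the POVM of $(\xi_{n+1},\xi_{n+2},\dots)$ when the first $n$ measurements are not performed. Thus $\Phi_0=\Phi$.

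**Theorem 4.** *For arbitrary $\Pi_x(n)$ and a real tail function $f$, the following are equivalent.*

1. $\Phi(f^2)=\Phi(f)^2$.
2. *$\Phi_n(f)=\Phi(f)$ for all $n$.*
3. *$\Phi(f)$ lies in $\bigcap_n\{\Pi_x(k):k>n\}''$, commutes with every $\Pi_x(k)$, and satisfies $\Phi(fg)=\Phi(f)\Phi(g)$ for all bounded Borel $g$.*

Ideal decoherence implies condition 2. So Theorem 4 contains [1, Theorems 1.4 and 1.5], and shows that asymptotic abelianness is not needed there.

## 3. A quantum Rokhlin–Sinai theorem

Let $W$ be a von Neumann algebra with a normal state $\omega$ and an automorphism $\theta$ preserving $\omega$. Suppose we have compatible normal unital $*$-homomorphisms $B_\Lambda\to W$, for finite $\Lambda\subset\mathbb Z$, which intertwine the shift with $\theta$. For any $\Lambda\subset\mathbb Z$, let $W_\Lambda$ be the von Neumann algebra generated by the sites in $\Lambda$.

Assume that $W$ is generated by $W_{\mathbb Z}$ and the centre $C$ of $W$, and that $\omega$ is faithful on $C$. Then

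$$Z_+=\bigcap_mW_{[m,\infty)}\qquad\text{and}\qquad Z_-=\bigcap_mW_{(-\infty,m]}$$

lie in $C$. Let $\mathcal P$ be the Pinsker algebra of $C$. For a von Neumann subalgebra $C_0\subset C$, define the normal conditional expectation $E_{C_0}:W\to C_0$ by $\omega(c\,E_{C_0}y)=\omega(cy)$ for $c\in C_0$.

**Theorem 5.** *If the one-site state has finite entropy, then $Z_+=Z_-\subset\mathcal P$, and $E_{\mathcal P}y=E_{Z_+}y$ for all $y\in W_{\mathbb Z}$.*

In particular, in the GNS representation of any translation-invariant state of a quantum spin chain, the left and right half-chain algebras have the same centre.

For commutative $B$, Theorem 5 is classical [16], [10, Ch. 18]. Our proof follows the classical strategy, with strong subadditivity in place of conditional probabilities. Similar entropy increments are used in [14] to study Haag duality for pure states, where these centres are trivial.

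### Entropy facts

Below, $P,Q$ denote finite partitions of $1$ into projections of $C$, regarded as classical registers. For finite $\Lambda$, the functionals $\omega(pq\,\cdot)|_{B_\Lambda}$, with $p\in P$ and $q\in Q$, define a joint state of $P$, $Q$ and $\Lambda$. Its entropy is finite by subadditivity.

We write $S(\cdot)$, $S(\cdot|\cdot)$ and $I(\cdot:\cdot\,|\,\cdot)$ for entropy, conditional entropy and conditional mutual information. For infinite $\Lambda$, let $S(P|\Lambda)$ be the infimum over finite subsets of $\Lambda$.

The standard inequalities used next hold for states of finite entropy on separable Hilbert spaces [13, 15, 17].

**(E1)** Conditional mutual information is nonnegative (strong subadditivity). So further conditioning lowers conditional entropy.

**(E2)** The conditional entropy of a classical register is nonnegative.

**(E3)** If $P\subset W_\Lambda$, then $S(P|\Lambda)=0$.

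By subadditivity it suffices to treat $P=\{p,1-p\}$. Kaplansky's density theorem gives a local $0\le y\le1$, supported in $\Lambda$, with

$$\omega\big(y(1-p)+(1-y)p\big)<\varepsilon. \tag{2}$$

Measuring $\{y,1-y\}$ guesses $P$ with error probability below $\varepsilon$. Now apply data processing and Fano's inequality.

**(E4)** Let $P=\{p,1-p\}$ and let $\Lambda$ be finite. Let $\Delta(\Lambda)$ be the norm of the functional $\omega((p-E_Qp)\,\cdot)$ on the algebra generated by $Q$ and $W_\Lambda$. Then

$$2\Delta(\Lambda)^2\le I(P:\Lambda\,|\,Q)\le\eta(\Delta(\Lambda)),$$

where $\eta(t)=2t\log2+g(t)$ and $g(t)=(1+t)\log(1+t)-t\log t$.

To see this, compare the joint state of $P,Q,\Lambda$ with the state obtained by replacing $p$ with $E_Qp$. Their distance in norm is $2\Delta(\Lambda)$. Their relative entropy is $I(P:\Lambda|Q)$, so Pinsker's inequality gives the lower bound. The difference between their values of $S(P|Q\Lambda)$ is also $I(P:\Lambda|Q)$, so the Alicki–Fannes–Winter inequality [17] gives the upper bound. The function $\eta$ does not depend on $Q$ or $\Lambda$.

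### Proof of Theorem 5

Put $P^{(n)}=\bigvee_{k=0}^{n-1}\theta^kP$ and $h(P)=\lim S(P^{(n)})/n$.

**Step 1: $Z_+\subset\mathcal P$.** Let $S_n=S([1,n])$. By (E1), the differences $S_{n+1}-S_n$ decrease. Their limit is $s=\lim S_n/n\in[0,\infty)$.

For $P\subset Z_+$ and $N>n$, (E1), (E2) and the chain rule give

$$\begin{aligned}I(P:[1,n])&\le I([n+1,N]:[1,n])+I(P:[1,n]\,|\,[n+1,N])\\&\le S_n+S_{N-n}-S_N+S(P\,|\,[n+1,N]).\end{aligned}$$

Let $N\to\infty$. By (E3),

$$I(P:[1,n])\le S_n-ns\qquad\text{for every }P\subset Z_+. \tag{3}$$

Apply (3) to $P^{(n)}\subset Z_+$ and the interval $[1,n+l]$. For $0\le k<n$ we have $S(\theta^kP|[1,n+l])\le S(P|[1,l])$. Hence

$$S(P^{(n)})\le S_{n+l}-(n+l)s+n\,S(P|[1,l]).$$

So $h(P)\le S(P|[1,l])$, which tends to $0$ as $l\to\infty$ by (E3).

**Step 2: if $h(P)=0$, then $c_m:=S(P|[m,\infty))$ equals $S(P|\mathbb Z)$ for all $m\in\mathbb Z$.** By (E2), the chain rule, (E1) and translation invariance,

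$$\begin{aligned}S(P^{(n)})&\ge I(P^{(n)}:[m,m+n-1])\\&\ge\sum_{k=0}^{n-1}I\big(\theta^kP:\{m+k\}\,\big|\,[m+k+1,m+n-1]\big)\\&=\sum_{j=0}^{n-1}\Big(S(P|[m+1,m+j])-S(P|[m,m+j])\Big).\end{aligned}$$

The $j$-th term tends to $c_{m+1}-c_m\ge0$. Dividing by $n$ gives $c_{m+1}=c_m$. Finally, $\inf_mc_m=S(P|\mathbb Z)$.

**Step 3: $E_{\mathcal P}=E_{Z_+}$ on $W_{\mathbb Z}$.** Let $p\in\mathcal P$ be a projection. Put $P=\{p,1-p\}$, $e=E_{Z_+}p$ and $\psi=\omega((p-e)\,\cdot)$.

The normal functional $\psi$ vanishes on $Z_+$. Therefore its norm on $W_{[m,\infty)}$ tends to $0$. Otherwise there would be contractions $y_m\in W_{[m,\infty)}$ with $|\psi(y_m)|$ bounded below, and a $\sigma$-weak cluster point of them would lie in $Z_+$.

Fix $\varepsilon>0$, and choose $m$ so that this norm is at most $\varepsilon$. Choose a partition $Q\subset Z_+$ into spectral projections of $e$ such that $\|E_Qp-e\|\le\varepsilon$. Then $\Delta([m,N])\le2\varepsilon$ for all $N$.

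Let $\Lambda$ be finite. For finite $\Lambda'\supset\Lambda$,

$$S(P|\Lambda')\le S(Q|\Lambda')+S(P|Q\Lambda).$$

Let $\Lambda'\uparrow\mathbb Z$. By (E3), Step 2 and (E1),

$$S(P|Q\Lambda)\ge S(P|\mathbb Z)=c_m\ge\inf_NS(P\,|\,Q\,[m,N]).$$

Subtract from $S(P|Q)$ and use (E4):

$$2\Delta(\Lambda)^2\le I(P:\Lambda|Q)\le\sup_NI(P:[m,N]\,|\,Q)\le\eta(2\varepsilon).$$

So the norm of $\psi$ on $W_\Lambda$ is at most $\varepsilon+\sqrt{\eta(2\varepsilon)/2}$. Since $\varepsilon$ and $\Lambda$ are arbitrary, $\psi$ vanishes on $W_{\mathbb Z}$. Thus for $y\in W_{\mathbb Z}$,

$$\omega(py)=\omega(ey)=\omega(e\,E_{Z_+}y)=\omega(p\,E_{Z_+}y).$$

As $Z_+\subset\mathcal P$, this says that $E_{\mathcal P}y=E_{Z_+}y$.

**Step 4.** By Step 3, $Z_+=E_{\mathcal P}(W_{\mathbb Z})$. Reflecting the chain replaces $\theta$ by $\theta^{-1}$, which has the same Pinsker algebra. Hence also $Z_-=E_{\mathcal P}(W_{\mathbb Z})$. ∎

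## 4. Proof of Theorem 1

By Theorem 5, a tail event of the future output can also be read from the past output. The past influences the future only through the system, so the system must already carry the answer with certainty. We now make this precise.

We use Choi's theorem [7]. If $\Psi$ is ucp and both $p$ and $\Psi(p)$ are projections, then $p$ lies in the multiplicative domain of $\Psi$. That is, $\Psi(pa)=\Psi(p)\Psi(a)$ and $\Psi(ap)=\Psi(a)\Psi(p)$ for all $a$. For normal $\Psi$ this domain is a von Neumann algebra.

**Extension of $\Phi$.** Represent $M$ with a cyclic and separating vector $\zeta$ for $\rho$. For $a'\in M'$, the functional $y\mapsto\langle a'\zeta,\Phi(y)a'\zeta\rangle$ is positive and dominated by $\|a'\|^2\omega$. So it is normal on $R$. The vector functionals of the $a'\zeta$ span a dense subspace of $M_*$. Hence $\varphi\mapsto\varphi\Phi$ maps $M_*$ into $R_*$, and its adjoint is the required extension.

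**The algebra $\mathcal N$.** Every subalgebra on which $T$ is a $*$-automorphism lies in the multiplicative domain of $T$. On that domain $T$ is a normal $*$-homomorphism, and it is injective because $\rho T=\rho$ is faithful. So these subalgebras generate a largest one, $\mathcal N$.

For $a\in\mathcal N$, Choi's theorem puts $1\otimes a$ in the multiplicative domain of $J^{(n)}$. Thus

$$T^n(a)\Phi(y)=J^{(n)}(y\otimes a)=\Phi(y)T^n(a)\qquad(y\in B_{[1,n]}).$$

Since $T^n\mathcal N=\mathcal N$, the algebra $\mathcal N$ commutes with $\Phi(R)$.

**A two-sided system.** Let $\mathcal A$ be the $C^*$-inductive limit of the $B_\Lambda$, for finite $\Lambda\subset\mathbb Z$. For $d\in\mathcal D$ and local $y\in\mathcal A$, put

$$\omega(d\otimes y)=\rho\big(T^m(d)\,\Phi(\theta^my)\big),$$

where $m\geq0$ is so large that $\theta^my$ is supported in $[1,\infty)$. This does not depend on $m$, by (1), the invariance of $\rho$, and the fact that $\mathcal D$ lies in the multiplicative domain of $T$. Since $\mathcal D$ commutes with $\Phi(R)$, the formula defines a state on $\mathcal D\otimes\mathcal A$. This state is invariant under the automorphism $T\otimes\theta$.

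Let $W$ be its GNS von Neumann algebra, with cyclic vector $\Omega$, and write $\theta$ for the induced automorphism. The state is separately normal in $d$ and in $y\in B_\Lambda$, so these algebras are represented normally. It is faithful on the centre because $\Omega$ is cyclic. Hence Theorem 5 applies, and $\mathcal D$ embeds in $\mathcal P$.

Restricting $W_{[1,\infty)}$ to the closure of $W_{[1,\infty)}\Omega$ gives a normal surjection onto $R$. Its kernel is generated by a central projection of $W_{[1,\infty)}$. This projection is central in $W$ and annihilates $\Omega$, so it is zero. We may therefore identify $R=W_{[1,\infty)}$ and $Z=Z_+$. By normality, (1) holds for all $w\in R$, and

$$\omega(dy)=\rho(d\,\Phi(y))\qquad(d\in\mathcal D,\ y\in R). \tag{4}$$

**Proof of (a).** Let $z\in Z$ be a projection and put $e=\Phi(z)$. By Theorem 5, $z\in W_{(-\infty,0]}$. As in (2), there are $n$ and $0\le y\le1$ in $B_{[1-n,0]}$ with $\omega(y+z-2yz)<\varepsilon$.

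On $B_{[1,n]}\bar\otimes M$ consider the state $\varphi=\rho J^{(n)}$, whose restriction to $M$ is $\rho$. Put $u=\theta^ny\otimes1$ and $v=1\otimes e$. These commute and lie between $0$ and $1$. By (1),

$$\varphi(u)=\omega(y),\qquad\varphi(v)=\omega(z),\qquad\varphi(uv)=\omega(\theta^ny\,\theta^nz)=\omega(yz).$$

Therefore

$$\varphi\big((u-v)^2+u(1-u)+v(1-v)\big)=\varphi(u+v-2uv)<\varepsilon. \tag{5}$$

All three terms on the left are positive. So $\rho(e(1-e))<\varepsilon$ for every $\varepsilon>0$, and $e$ is a projection.

By Choi's theorem, $Z$ lies in the multiplicative domain of $\Phi$. Since $Z$ is central in $R$, this gives the identities in (a). Finally, $\Phi$ is normal, and it is injective on $Z$ because $\rho\Phi=\omega$ is faithful there.

**Proof of (b).** We have $\theta Z=Z$ and $\Phi\theta=T\Phi$. So $T$ restricts to an automorphism of $\mathcal O$, which has entropy zero by Theorem 5. Thus $\mathcal O\subset\mathcal N$. Also $\mathcal O\subset\Phi(R)$ commutes with $\mathcal N$. Hence $\mathcal O\subset\mathcal D$. The formula for $J$ holds because $1\otimes\mathcal N$ lies in its multiplicative domain.

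For a projection $e=\Phi(z)$, take $u,v,\varphi$ as above. Since $u$ commutes with $1\otimes a$, (5) and the Cauchy–Schwarz inequality give

$$|\rho([e,a])|=|\varphi([v-u,1\otimes a])|\le2\|a\|\sqrt\varepsilon.$$

So $\rho(ea)=\rho(ae)$, first for projections and then for all $e\in\mathcal O$.

**Proof of (c).** For $d\in\mathcal D$ and $y\in R$, (4) and Theorem 5 give

$$\rho(d\,\Phi(y))=\omega(d\,E_{\mathcal P}y)=\omega(d\,E_Zy)=\rho(d\,\Phi(E_Zy)).$$

By (b), $\hat y=\Phi(E_Zy)$ lies in $\mathcal D$. It is unique because $\rho$ is faithful. The map $y\mapsto\hat y$ is normal with range $\mathcal O$, which gives the density statement. If $\Phi(y)\in\mathcal D$, uniqueness gives $\Phi(y)=\hat y\in\mathcal O$. ∎

## 5. Proof of Corollary 2

**Part 1.** The instrument $J_x(a)=\Pi_x\alpha(a)\Pi_x$ satisfies (H) and produces the POVM of Section 1. By Theorem 1(a), every real tail function satisfies condition 1 of Theorem 4, which is proved independently below. Condition 3 is then the conclusion of [1, Theorem 1.4]. For $f\ge0$ it also gives $\Phi(fg)=\Phi(f)^{1/2}\Phi(g)\Phi(f)^{1/2}$, which is [1, Theorem 1.5].

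**Part 2.** Let $F$ be the product of the block POVMs, with values in $R$. It exists by Kolmogorov's theorem, applied to each normal state of $R$. The record has POVM $\Phi\circ F$.

If $A$ is a tail event, then $F(A)\in Z$, and $F(A'\cap A)=F(A')F(A)$ for every product cylinder set $A'$. By the monotone class theorem this holds for all Borel $A'$. Taking $A'=A$ shows that $F(A)$ is a projection; this is the argument of [1]. Now apply Theorem 1(a).

**Part 3.** We write the proof for one jump operator $L$. With finitely many, the same estimate applies to each output channel.

Let $H$ be the Hamiltonian and put $G=-iH-\frac12L^*L$. The evolution over $[s,t]$ with vacuum input [11] is the isometry $V_{s,t}$ whose amplitude for emissions at times $t_1<\dots<t_k$ is

$$e^{(t-t_k)G}L\cdots L\,e^{(t_2-t_1)G}L\,e^{(t_1-s)G}.$$

The interaction is $J(Y)=V_{0,1}^*YV_{0,1}$, with $K$ the Fock space over $L^2[0,1]$. We must bound the entropy of the field in the vector $V_{0,1}\zeta$, where $\zeta$ represents $\rho$.

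The annihilation operators satisfy

$$a(h)V_{0,1}\zeta=\int_0^1\overline{h(t)}\,\psi_t\,dt,\qquad\psi_t=V_{t,1}LV_{0,t}\zeta .$$

The vacuum component of $V_{s,t}$ is $e^{(t-s)G}$, so $\|V_{s,t}-\mathrm{vac}\otimes1\|^2\le2\|G\|(t-s)$. Since

$$\psi_t-\psi_s=V_{t,1}(LV_{s,t}-V_{s,t}L)V_{0,s}\zeta,$$

we get $\|\psi_t-\psi_s\|\le c\,|t-s|^{1/2}$ for a constant $c$.

Use the Haar basis of $L^2[0,1]$. Each of the $2^j$ functions of generation $j$ has mean zero, support of length $2^{-j}$, and $L^1$ norm $2^{-j/2}$. So its mode has mean occupation at most $c^24^{-j}$. The constant mode has mean occupation at most $\|L\|^2$.

The entropy of the field is at most the Shannon entropy of the occupation numbers. A nonnegative integer variable of mean $t$ has entropy at most $g(t)$. So the entropy is at most

$$g(\|L\|^2)+\sum_{j\ge0}2^jg(c^24^{-j})<\infty.$$

**Part 4.** By Theorem 1(b), $\mathcal O$ commutes with the density matrix of $\rho$. Its eigenspaces are finite-dimensional and span $\mathcal H$. So $\mathcal O$ has a separating family of finite-dimensional normal representations, and is therefore atomic. The automorphism $T$ permutes the atoms and preserves their positive weights, which sum to $1$. Hence all orbits are finite. ∎

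## 6. Proof of Theorem 4

The map $T_n(a)=\sum_x\Pi_x(n)a\Pi_x(n)$ is a faithful conditional expectation onto the elements commuting with all $\Pi_x(n)$, $x\in X$. If $f$ depends only on outcomes after time $n$, and $g$ only on the first $n$ outcomes, then

$$\Phi_{n-1}(f)=T_n\Phi_n(f),\qquad\Phi(gf)=\sum_{w\in X^n}g(w)\,\Pi_w\Phi_n(f)\Pi_w^*. \tag{6}$$

Let $f$ be a real tail function. Put $f_n=\Phi_n(f)$ and $b_n=T_1\cdots T_n(f_n^2)$. Kadison's inequality $f_n^2\le\Phi_n(f^2)$ gives $b_n\le\Phi(f^2)$.

Let $\varphi$ be a normal state. Put $\mu=\varphi\Phi$ and $\varphi_w=\varphi(\Pi_w\cdot\Pi_w^*)/\mu(w)$ when $\mu(w)>0$. By (6), $\varphi_w(f_n)$ is the conditional expectation of $f$ given $(\xi_1,\dots,\xi_n)=w$. Martingale convergence gives

$$\varphi(b_n)=\sum_w\mu(w)\varphi_w(f_n^2)\ge\sum_w\mu(w)\varphi_w(f_n)^2\longrightarrow\varphi(\Phi(f^2)).$$

So $b_n\to\Phi(f^2)$ $\sigma$-weakly. Since $T_n((f_n-f_{n-1})^2)=T_n(f_n^2)-f_{n-1}^2$, telescoping yields

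$$\Phi(f^2)-\Phi(f)^2=\sum_{n\ge1}T_1\cdots T_n\big((f_n-f_{n-1})^2\big).$$

The $T_n$ are faithful, so conditions 1 and 2 are equivalent.

Assume condition 2. Then $\Phi(f)=f_n\in\{\Pi_x(k):k>n\}''$ for every $n$. It is fixed by every $T_n$, so it commutes with all the projections. Now (6) gives $\Phi(fg)=\Phi(f)\Phi(g)$ for cylinder functions $g$, and the monotone class theorem extends this to all $g$. Finally, condition 3 implies condition 1 by taking $g=f$. ∎

**Comparison with [1].** Ideal decoherence is the first part of Assumption 1.1 of [1]. Its case $i=m$ says that $\Phi_{m-1}(g)=\Phi_m(g)$ for every cylinder function $g$ of the outcomes after time $m$. This extends to all bounded Borel $g$, so condition 2 holds. Taking $g=1_{\{\xi_n=x\}}$ also gives $T_m(\Pi_x(n))=\Pi_x(n)$ for $m<n$. Hence all the projections commute.

## 7. Proof of Theorem 3

Symbols of infinite entropy can describe every past bit infinitely often. This is the idea behind countable one-sided generators in ergodic theory; see [12]. We use it to read a qubit that the first measurement has disturbed, while keeping the prescribed marginal.

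**Coding.** Let $\lambda=2/3$, $C_j=\{x:\lambda^{j+1}<p_x\le\lambda^j\}$ and $q_j=\sum_{x\in C_j}p_x$. Infinite entropy implies $\sum_jjq_j=\infty$. From now on keep only those $j\ge4$ with $q_j\ge\lambda^{j/2}$. The sum still diverges, and $|C_j|\ge\lambda^{-j/2}>2$.

Choose $G_j\subset C_j$ of size $2^{\ell_j}$, where $\ell_j=\lfloor\log_2|C_j|\rfloor$. Put $w_j=2^{\ell_j}\lambda^{j+1}$. Then $w_j\ge q_j/3$ and $\ell_j\ge\frac j2\log_2\frac32-1$, so

$$\sum_jw_j\ell_j=\infty. \tag{7}$$

Let $r_x=p_x-\lambda^{j+1}$ for $x\in G_j$, and $r_x=p_x$ for all other $x$. Then

$$\sum_{x\in G_j}r_x\le w_j/2,\qquad\sum_xr_x+\sum_jw_j=1.$$

Fix bijections $(c_0,\dots,c_{\ell_j-1}):G_j\to\{\pm1\}^{\ell_j}$. Set $c_k(x)=0$ wherever it is not yet defined.

**The model.** At each site $n\in\mathbb Z$ place the tensor product of a qubit, with Pauli matrices $\sigma_n^1,\sigma_n^3$, and a hyperfinite $\mathrm{II}_1$ factor. In the latter choose a discrete observable $u_n$, the same at every site. Under the trace, it takes the value $x$ with probability $r_x$ and an extra value $*_j$ with probability $w_j$.

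Let $(M,\tau)$ be the tracial tensor product over all sites, and let $\alpha$ be the shift. Put

$$\Pi_x(n)=1_{\{u_n=x\}}+1_{\{u_n=*_j\}}\,\frac{1+c_0(x)\sigma_n^1}{2}\prod_{k=1}^{\ell_j-1}\frac{1+c_k(x)\sigma_{n-k}^3}{2},$$

where the second term is present only if $x$ lies in some $G_j$. These are projections with sum $1$. They satisfy $\alpha(\Pi_x(n))=\Pi_x(n+1)$ and $\tau(\Pi_x(n))=p_x$.

**The event.** Let $A$ be the tail event that $\sum_{n=2}^Nc_{n-1}(\xi_n)\to+\infty$. For $n\ge2$ put

$$Y_n=\sum_xc_{n-1}(x)\Pi_x(n)=\sum_xc_{n-1}(x)1_{\{u_n=x\}}+\sigma_1^3\sum_{j:\,\ell_j\ge n}1_{\{u_n=*_j\}}.$$

The $Y_n$ commute with each other and with all $\Pi_x(k)$ for $k\ge2$. Also $Y_n\Pi_x(n)=c_{n-1}(x)\Pi_x(n)$. So the image of $\Phi_1$ under $\xi\mapsto(c_{n-1}(\xi_n))_{n\ge2}$ is the joint spectral measure of $(Y_n)$. In particular,

$$\Phi_1(A)=1_{\{\sum_{n=2}^NY_n\to+\infty\}}.$$

Put $a_n=\sum_{j:\,\ell_j\ge n}w_j$ and $t_N=\sum_{n=2}^Na_n$. By (7), $t_N\to\infty$. Under $\tau$, conditionally on $\sigma_1^3=s\in\{\pm1\}$, the $Y_n$ are independent, with

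$$s\,\mathbb EY_n\ge a_n/2,\qquad\mathbb EY_n^2\le3a_n/2.$$

Since $\sum_na_n/t_n^2<\infty$, Kolmogorov's strong law gives $\sum_{n=2}^N(Y_n-\mathbb EY_n)=o(t_N)$ almost surely. Hence $\Phi_1(A)=(1+\sigma_1^3)/2$.

This projection does not commute with $\Pi_x(1)$ for $x\in G_j$. So $\Phi(A)=T_1\Phi_1(A)\ne\Phi_1(A)$. By Theorem 4, $\Phi(A)$ is not a projection. ∎

## 8. Examples and complements

**A continuous tail observable from non-commuting measurements.** Let $M=L^\infty(\mathbb R/2\pi\mathbb Z)\otimes M_2$ with its natural trace. Let $\Pi_\pm=(1\pm\sigma^3)/2$ and

$$\alpha(a)(t)=e^{it\sigma^2/2}\,a(t+\gamma)\,e^{-it\sigma^2/2},\qquad\gamma/\pi\notin\mathbb Q.$$

Then $\Phi(\xi_1\xi_2)=\cos t$ and $\Phi(\xi_2\xi_3)=\cos(t+\gamma)$. These lie in $\mathcal D$ and generate the centre of $M$. By Theorem 1(c), $\mathcal O$ contains the centre. The $\Pi_x(n)$ therefore generate $M$, and Theorem 4 shows that $\mathcal O$ equals the centre.

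Here $\mathcal E_\infty=M$, so both ideal decoherence and asymptotic abelianness fail. All shift-invariant events are trivial, yet the tail measures the angle $t$ exactly.

**The invariant state cannot be dropped.** Let $M=\ell^\infty(\mathbb Z)\otimes M_2$ and $\alpha(a)(k)=a(k+1)$. Let $\Pi_\pm$ measure $\sigma^1$ on the fibres $k\le0$ and $\sigma^3$ on the fibres $k>0$. On the fibre $k=0$, the event "eventually $+$" has effect $\frac12$.

**Transient parts.** Suppose an instrument satisfies (H), except that $\rho$ has support $q\ne1$. Then $qJ_x(1-q)q=0$, so $qJ_x(a)q=qJ_x(qaq)q$. Hence $q\Phi(\cdot)q$ is the POVM of an instrument on $qMq$ that satisfies (H).

Write a tail event as $A=X^n\times A_n$. By Theorem 1, each $e_n=q\Phi(A_n)q$ is a projection. If $T^n(q)\to1$, then $\Phi(A)=T^n\Phi(A_n)$ and the Cauchy–Schwarz inequality give $\Phi(A)=\lim_nT^n(e_n)$ $\sigma$-weakly. This extends the description of the sector POVM by absorption operators in [5] to all tail events and to arbitrary von Neumann algebras.
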